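\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\qed}{\hfill$\square$\par\medskip}
\newenvironment{proof}[1]{\par\medskip\noindent{\bf Proof #1\ }}{\qed}
\newenvironment{remark}{\par\medskip\refstepcounter{theorem}\noindent{\bf Remark~\thetheorem\ }}{\qed}
\newenvironment{remarks}{\par\medskip\refstepcounter{theorem}\noindent{\bf Remarks~\thetheorem\ }}{\par\medskip}
\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\cH{{\mathcal H}}
\def\cG{{\mathcal G}}
\def\cI{{\mathcal I}}
\def\a{\alpha}
\def\ep{\varepsilon}
\def\ph{\varphi}
\def\bt{{\bf t}}
\def\diam{{\rm diam}\,}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\begin{document}

\title{Exact Hausdorff measure of the range and of the multiple points of fractional Brownian motion\\ in the critical dimension}
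\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fractional Brownian motion from $\R^N$ to $\R^d$ with index $H$ is critical when $N=Hd$, the simplest example being planar Brownian motion. Talagrand proved in 1998 that its set of $k$-multiple points then has $\sigma$-finite Hausdorff measure for the gauge $r^d(\log\frac1r\,\log\log\log\frac1r)^k$. Outside the Brownian case, the exactness of this gauge has remained open, even for the range ($k=1$). We prove that it is exact for all $N$ and $k$. More precisely, we show that the Hausdorff measure coincides with an explicit constant multiple of the intersection local time. In particular, almost surely, the measure of the image of every Borel set is an explicit multiple of the volume of that set.
\end{abstract}

\noindent{\small{\bf Running Title:} Hausdorff measure of critical fractional Brownian motion.}

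\noindent{\small{\bf Key Words.} Gaussian field, Hausdorff measure, multiple points, sojourn time, law of the iterated logarithm.}

\section{Introduction and statement of the main result}

Let $N,d\ge1$ be integers and let $H\in(0,1)$. Fractional Brownian motion (fBm) of index $H$ is the continuous centered Gaussian field $X=\{X(t)\}_{t\in\R^N}$ with values in $\R^d$ whose coordinates $X_1,\dots,X_d$ are independent, vanish at the origin, and satisfy
\[
\E\big(|X_i(t)-X_i(s)|^2\big)=|t-s|^{2H},\qquad s,t\in\R^N.
\]
Two of its properties will be used throughout.
\begin{itemize}
\item[(i)] For $a>0$ and $t\in\R^N$, the field $s\mapsto a^{-H}(X(t+as)-X(t))$ has the law of $X$.
\item[(ii)] It is strongly locally nondeterministic \cite[Lemma 7.1]{Pitt}: for some $c>0$,
\begin{equation}\label{eq:lnd}
{\rm Var}\big(X_1(t)\,\big|\,X_1(s):|s-t|\ge r\big)\ge c\,r^{2H}\qquad\mbox{whenever }0<r\le|t|.
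\end{equation}
\end{itemize}
We write $\lambda_q$ for Lebesgue measure on $\R^q$ and $v_q$ for the volume of the unit ball of $\R^q$. The Hausdorff measure with gauge $\ph$ is
\[
\cH^\ph(A):=\lim_{\delta\to0}\,\inf\Big\{\sum_i\ph(\diam U_i):\ A\subset\bigcup_iU_i,\ \diam U_i\le\delta\Big\}.
\]
The gauge is called exact for $A$ when this measure is positive and $\sigma$-finite on $A$. We are interested in the set $M_k$ of the points having at least $k$ preimages under $X$; thus $M_1$ is the range.

When $N>Hd$ the range has positive volume \cite{Pitt}. When $N<Hd$, Talagrand \cite{Tal95} showed that $r^{N/H}\log\log\frac1r$ is an exact gauge for it. This extends the theorem of Ciesielski and Taylor \cite{CT} on transient Brownian motion, and was in turn extended to anisotropic fields in \cite{LX}. These results leave out the critical case $N=Hd$, in which the candidate gauges are
\[
\ph_k(r):=r^d\Big(\log\frac1r\;\log\log\log\frac1r\Big)^k\qquad\mbox{($r$ small).}
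\]
For planar Brownian motion, that is $(N,d,H)=(1,2,1/2)$, Ray \cite{Ray} and Taylor \cite{Taylor} proved that $\ph_1$ is exact for the range. Le Gall \cite{LG1,LG2} proved that $\ph_k$ is exact for $M_k$ and related the Hausdorff measure to the intersection local time. For a general critical fBm, Talagrand \cite{Tal98} obtained one half of the statement: $M_k$ is a countable union of sets of finite $\cH^{\ph_k}$-measure. His covering arguments have since been much developed, notably to prove polarity of points in critical dimensions (see \cite{DMX} and the recent article \cite{HLX}). To our knowledge, the other half, namely $\cH^{\ph_k}(M_k)>0$, has not been obtained for any $H\ne1/2$, nor for any $N\ge2$, even when $k=1$.

The difficulty lies in the third logarithm. A lower bound for the measure requires an upper bound for the time spent by $X$ in all small balls around a typical point of its range. An exponential tail estimate for each ball, followed by a union bound over dyadic radii, only gives $\log\log$ in place of $\log\log\log$. All radii between $r^2$ and $r$ have to be controlled together. To identify the measure exactly, one also needs the sharp exponential rate of these sojourn times, and enough independence to show that this rate is attained outside a set of zero Hausdorff measure. The Brownian proofs draw on the Markov property for these purposes, and it is not available here.

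We obtain independence from an idea of Ayache \cite{Ayache}, who used it to bound from below the oscillations of Hermite processes at all points simultaneously. He splits the Wiener integral defining an increment into the contribution of a small window and a negligible remainder. Disjoint windows give independent variables, so the probability that a whole block of trials fails is a product, small enough for a union bound over all locations. {\em We apply this scheme to sojourn times, with windows in both scale and location. The coarse remainder may now be much larger than the ball being visited. It is nevertheless negligible in the Cameron--Martin norm, so it can be removed at a small cost in total variation and with no loss in the constants.} A related splitting into frequency bands, with remainders estimated in the uniform norm, appears in \cite{Tal95,Tal98}. The passage from one radius to many is made through a square-root bound on the fluctuations of the sojourn time across scales.

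From now on $d>N$ and $H=N/d$. Let $k\ge1$ and let $I_1,\dots,I_k$ be disjoint compact cubes of $\R^N$. For real $n\ge1$, let $p_n$ be the centered Gaussian density on $\R^d$ with covariance $e^{-2n}{\rm Id}$, and set
\[
Y_n^l(x):=\int_{I_l}p_n(X(t)-x)\,dt,\qquad \Pi_n(x):=\prod_{l=1}^kY_n^l(x),\qquad M:=\bigcap_{l=1}^kX(I_l).
\]
Almost surely, $\Pi_n(x)\,dx$ converges weakly to a finite measure $\a$ carried by $M$ (Lemma~\ref{lem:ilt}). This is the intersection local time, viewed as a measure on $\R^d$ (compare \cite{Rosen}). When $k=1$ it is the occupation measure $\a(A)=\lambda_N(I_1\cap X^{-1}(A))$.

\begin{theorem}\label{thm:main}
Assume that $N=Hd$, and let
\[
\theta:=\frac{d\,v_N}{2\,(2\pi)^{d/2}}.
\]
Almost surely, for every Borel set $A\subset\R^d$,
\begin{equation}\label{eq:main}
\cH^{\ph_k}\big(A\cap X(I_1)\cap\dots\cap X(I_k)\big)=\frac{2^d}{v_d}\Big(\frac k\theta\Big)^k\,\a(A).
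\end{equation}
\end{theorem}

\begin{remarks}
\begin{itemize}
\item[(i)] Both inequalities in (\ref{eq:main}) are proved below. The theorem of \cite{Tal98} is not used, but the covering in two stages in Lemma~\ref{lem:lower} follows an idea of that article.
\item[(ii)] For planar Brownian motion the constant is $4\pi^{k-1}k^k$.
\item[(iii)] The constant $\theta$ comes from a Gamma limit law for sojourn times (Lemma~\ref{lem:exact}). For $N=1$, the one-sided form of this law is the exponential limit studied in \cite{Kono,KK}, and second-order fluctuations were studied in \cite{Xu}.
\end{itemize}
\end{remarks}

\begin{corollary}\label{cor:main}
Assume that $N=Hd$. Almost surely, $\ph_k$ is an exact gauge for $M_k$ for every $k\ge1$, and
\[
\cH^{\ph_1}\big(X(E)\big)=\frac{2^{d+1}(2\pi)^{d/2}}{d\,v_d\,v_N}\,\lambda_N(E)\qquad\mbox{for all Borel sets }E\subset\R^N.
\]
\end{corollary}

\section{Proof of Theorem~\ref{thm:main}}

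Changing the origin of $\R^N$ as in (i) translates $M$ and $\a$ by the same vector. We may therefore assume that no $I_l$ contains $0$. We write $\ph:=\ph_k$, $L_n:=\log\log n$ and $I:=I_1\times\dots\times I_k$, and we denote points of $I$ by $\bt=(t_1,\dots,t_k)$. The balls $B(x,r)$ are closed, $\|\cdot\|_m$ is the norm of $L^m(\Omega)$, and $D$ is an arbitrary fixed open ball of $\R^d$. The constants $c,C>0$ are deterministic. They may depend on $N$, $d$, the cubes, $D$ and any parameter that has been fixed.

The plan is to show that the upper limit of $\Pi_n(x)/(nL_n)^k$ equals $(\theta/k)^k$ at almost every point of $M$, and that it determines the upper density of $\a$. We begin with the splitting of $X$.

Let $\psi\ge0$ be a nonzero smooth radial function supported in the unit ball of $\R^N$, and let $W$ be an $\R^d$-valued white noise on $(0,\infty)\times\R^N$. By scaling and rotation invariance, after multiplying $\psi$ by a constant, we can take
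\[
X(t)=\int_0^\infty\!\!\int_{\R^N}\rho^{H-\frac{N+1}2}\Big[\psi\Big(\frac{t-u}\rho\Big)-\psi\Big(\frac{-u}\rho\Big)\Big]W(d\rho,du).
\]
For $a>0$, let $\breve X^a(t)$ be the part of this integral with $\rho>a$, and let $\cG_a$ be the $\sigma$-algebra generated by the noise on $\{\rho>a\}$. Then
\begin{equation}\label{eq:split}
X=\wt X^a-\wt X^a(0)+\breve X^a,\qquad
\wt X^a(t):=\int_0^a\!\!\int_{\R^N}\rho^{H-\frac{N+1}2}\psi\Big(\frac{t-u}\rho\Big)W(d\rho,du).
\end{equation}
The variable $\wt X^a(t)$ only uses the noise in the window $(0,a]\times B(t,a)$. The field $\breve X^a$ is smooth, and the isometry of the Wiener integral gives
\begin{equation}\label{eq:sizes}
\|\wt X^a(t)\|_2=Ca^H,\qquad\|\partial^\gamma\breve X^a(t)\|_2=C_\gamma\, a^{H-|\gamma|}\quad\mbox{for }|\gamma|\ge1.
\end{equation}
Each coordinate of $\wt X^a$ is stationary, with spectral density
\[
f_a(\xi)=(2\pi)^{-N}\int_0^a\rho^{2H+N-1}|\wh\psi(\rho\xi)|^2\,d\rho\ge c\,(a^{-1}+|\xi|)^{-2H-N},
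\]
since $\wh\psi$ is bounded below on the unit ball. Hence every smooth compactly supported $g$ lies in the Cameron--Martin space of $\wt X^a$, with squared norm $|g|_a^2=(2\pi)^{-2N}\int|\wh g|^2/f_a$. A change of variables bounds it by a Sobolev norm:
\begin{equation}\label{eq:cm}
\Big|g\Big(\frac{\cdot-t}\delta\Big)\Big|_a\le C\delta^{-H}\|g\|_{W^{N+1,2}}\qquad\mbox{for }0<\delta\le a.
\end{equation}

\begin{lemma}\label{lem:inde}
Let $0<\delta\le a$ and let $t_1,\dots,t_k$ be at mutual distances greater than $4a$. Put $Z_l:=(X(t_l+s)-X(t_l))_{|s|\le\delta}$ and $Z:=(Z_1,\dots,Z_k)$. Let $Z^*$ consist of $k$ independent copies of $(X(s))_{|s|\le\delta}$. For every $F\in\cG_a$ and every Borel set $\Gamma$ of $k$-tuples of continuous paths,
\[
\big|\P(F\cap\{Z\in\Gamma\})-\P(F)\,\P(Z^*\in\Gamma)\big|\le C(\delta/a)^{1-H}.
\]
\end{lemma}

\begin{proof}{of Lemma~\ref{lem:inde}}
Define $\wt Z$ like $Z$, with $\wt X^a$ in place of $X$. Its components use disjoint windows, so they are independent of each other and of $\cG_a$. Take a smooth $\chi$ equal to $1$ on $B(0,1)$ and supported in $B(0,2)$, and set
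\[
g(s):=\sum_{l=1}^k\chi\Big(\frac{s-t_l}\delta\Big)\big(\breve X^a(s)-\breve X^a(t_l)\big).
\]
This function is $\cG_a$-measurable, and $X$ has the same increments as $\wt X^a+g$ on each $B(t_l,\delta)$. By (\ref{eq:sizes}) and (\ref{eq:cm}), $\E|g|_a\le C\delta^{-H}\cdot\delta a^{H-1}$. The total variation distance between a Gaussian measure and its translate is at most the Cameron--Martin norm of the shift. Conditioning on $\cG_a$ therefore gives the desired inequality with $\wt Z$ in place of $Z^*$.

In particular, the laws of $\wt Z_l$ and $Z_l$ are within $C(\delta/a)^{1-H}$ in total variation, and $Z_l$ has the law of $Z_l^*$. Both $\wt Z$ and $Z^*$ have independent components, so their laws are within $k$ times this distance.
\end{proof}

\begin{lemma}\label{lem:shift}
Let $\cI$ be the $\sigma$-algebra generated by the increments $X(s)-X(t)$ for which $s$ and $t$ lie in the same cube $I_l$. The conditional law of $(X(t_1),\dots,X(t_k))$ given $\cI$ has a density bounded by a constant independent of $\bt\in I$.
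\end{lemma}

\begin{proof}{of Lemma~\ref{lem:shift}}
Choose smooth compactly supported real functions $h_l$, equal to $1$ on $I_l$ and to $0$ at the origin and on the other cubes. They are linearly independent elements of the Cameron--Martin space of each coordinate of $\wt X^1$. Projecting on their span, we get $X=X'+\sum_l\xi_lh_l$, where $(\xi_1,\dots,\xi_k)$ is a nondegenerate Gaussian vector of $\R^{kd}$ independent of $X'$. It remains to note that $\cI\subset\sigma(X')$ and $X(t_l)=X'(t_l)+\xi_l$.
\end{proof}

\begin{remark}\label{rem:hist}
Moments of sojourn times will be computed in the following coordinates. Let $s_0=0$ and $s_1,\dots,s_m\in\R^N$ have distinct positive mutual distances, as is the case for almost every configuration. At step $j=1,\dots,m$, select the two closest remaining points, with indices $j^-<j^+$, set $w_j:=s_{j^+}-s_{j^-}$, and delete $s_{j^+}$. Then $|w_1|\le\dots\le|w_m|$. We call the sequence of pairs $(j^-,j^+)$ the {\em history}. The number of possible histories is
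\begin{equation}\label{eq:count}
\prod_{j=1}^m\binom{j+1}2=\frac{m!\,(m+1)!}{2^m}.
\end{equation}
The pairs of a history form a spanning tree of $\{0,\dots,m\}$. So, for a fixed history, the linear map $(s_i)\mapsto(w_j)$ preserves volume.

Let $K_n$ be the covariance matrix of $(X_1(s_i)+e^{-n}\zeta_i)_{1\le i\le m}$, where the $\zeta_i$ are independent standard normal variables, independent of $X$. Write $\det K_n$ as a product of conditional variances, taking the points in the reverse order of their deletion. By (\ref{eq:lnd}), the factor associated with $s_{j^+}$ is at least $e^{-2n}+c|w_j|^{2H}$. Since $Hd=N$,
\begin{equation}\label{eq:det}
(\det K_n)^{-d/2}\le C^m\prod_{j=1}^m\big(|w_j|+e^{-n/H}\big)^{-N},
\end{equation}
with $C$ independent of $m$.
\end{remark}

The second estimate of the next lemma is the fluctuation bound announced in the introduction.

\begin{lemma}\label{lem:fluct}
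Fix $R>0$ and $m\ge1$. For a Borel set $J\subset B(0,R)$, put $Y_n(x):=\int_Jp_n(X(s)-x)\,ds$. Uniformly in $J$, $x\in\R^d$ and $1\le n\le n'$,
\[
\|Y_n(x)\|_m\le Cn,\qquad\|Y_{n'}(x)-Y_n(x)\|_m\le C\sqrt{n'(1+n'-n)},
\]
and $\|e^{-n}\nabla Y_n(x)\|_m\le C\sqrt n$.
\end{lemma}

\begin{proof}{of Lemma~\ref{lem:fluct}}
We may assume that $m$ is an even integer. The first estimate follows from $\E\prod_ip_n(X(s_i)-x)\le(\det K_n)^{-d/2}$ and (\ref{eq:det}). For the other two, it suffices to show that
\begin{equation}\label{eq:g}
\Big\|\int_Jg(X(s))\,ds\Big\|_m\le C\sqrt{n'(1+n'-n)}
\end{equation}
for every real Schwartz function $g$ with $|\wh g(\xi)|\le\wh p_{n'}(\xi)\min(1,e^{-n}|\xi|)$. Indeed, this condition holds for the translates of $p_{n'}-p_n$ and, with $n'=n+1$, for those of $c\,e^{-n}\partial_ip_n$.

By Fourier inversion,
\[
\Big|\E\prod_{i=1}^mg(X(s_i))\Big|\le\int_{\R^{md}}\exp\Big(-\frac12\sum_{i,i'}(K_{n'})_{ii'}\,\xi_i\cdot\xi_{i'}\Big)\prod_{i=1}^m\min(1,e^{-n}|\xi_i|)\,d\xi.
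\]
The exponential is $C(\det K_{n'})^{-d/2}$ times a Gaussian density under which $\xi_i$ has covariance $(K_{n'}^{-1})_{ii}\,{\rm Id}$. The number $1/(K_{n'}^{-1})_{ii}$ is the conditional variance of the $i$th variable given all the others. By (\ref{eq:lnd}) it is at least $c\,\delta_i^{2H}$, where $\delta_i$ is the distance from $s_i$ to the other points, $s_0$ included. H\"older's inequality then bounds the integral by
\begin{equation}\label{eq:gain}
C(\det K_{n'})^{-d/2}\prod_{i=1}^m\min(1,e^{-n}\delta_i^{-H}).
\end{equation}

Let $j(i)$ be the first step at which $i$ belongs to the selected pair. At each earlier step, the distance from $s_i$ to the other remaining points at most doubles, because the deleted point is within that distance of a surviving point other than $s_i$. Hence $|w_{j(i)}|\le2^m\delta_i$. The map $i\mapsto j(i)$ is at most two-to-one, so it takes at least $m/2$ values.

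Now fix the history, insert (\ref{eq:det}) in (\ref{eq:gain}) and integrate in the variables $w_j$. At least $m/2$ of them contribute at most
\[
C\int_{|w|\le2R}\big(|w|+e^{-n'/H}\big)^{-N}\min(1,e^{-n}|w|^{-H})\,dw\le C(1+n'-n),
\]
and each of the others contributes at most $Cn'$. Summing over histories gives (\ref{eq:g}).
\end{proof}

For $0\le\nu\le n-1$, define
\[
S_{\nu,n}(t):=\int_{|s|\le e^{-\nu/H}}p_n\big(X(t+s)-X(t)\big)\,ds,\qquad S_n:=S_{0,n}(0).
\]
Property (i) and the equality $N=Hd$ imply that $S_{\nu,n}(t)$ has the law of $S_{n-\nu}$.

\begin{lemma}\label{lem:exact}
As $n\to\infty$, uniformly over integers $0\le m\le\sqrt{\log n}$,
\begin{equation}\label{eq:mom}
\E(S_n^m)=(1+o(1))\,(m+1)!\,(\theta n)^m.
\end{equation}
Consequently $S_n/(\theta n)$ converges in law to the distribution $ye^{-y}dy$ on $(0,\infty)$, and for each fixed $y>0$,
\begin{equation}\label{eq:tail}
\P(S_n>y\,\theta nL_n)\ge(\log n)^{-y+o(1)}.
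\end{equation}
\end{lemma}

\begin{proof}{of Lemma~\ref{lem:exact}}
In this proof the constants do not depend on $m\ge1$. We have
\[
\E(S_n^m)=(2\pi)^{-md/2}\int_{B(0,1)^m}(\det K_n)^{-d/2}\,ds_1\dots ds_m.
\]
Let $\Lambda:=e^{\sqrt n}$. Call $(w_1,\dots,w_m)$ {\em separated} if each term of the sequence $e^{-n/H},|w_1|,\dots,|w_m|,1$ is at least $\Lambda$ times the preceding one.

The measure $(|w|+e^{-n/H})^{-N}dw$ on $B(0,2)$ has mass at most $Cn$. It gives mass at most $C\sqrt n$ to $B(0,\Lambda e^{-n/H})$ and to each shell $\{r\le|w|\le2\Lambda r\}$. By (\ref{eq:count}) and (\ref{eq:det}), the configurations that are not separated thus contribute at most $C^m((m+1)!)^2n^{m-1/2}$. This is negligible in (\ref{eq:mom}), uniformly for $m\le\sqrt{\log n}$.

Next take any history and any separated $(w_j)$, and build the corresponding points $s_i$. For large $n$ they lie in $B(0,1)$, and the procedure of Remark~\ref{rem:hist} does produce this history. Indeed, the points remaining before step $j$ are connected by the edges $j,\dots,m$. The path between any two of them other than $s_{j^-},s_{j^+}$ has a longest edge of index $i>j$, so their distance is at least $(1-m/\Lambda)|w_i|>|w_j|$.

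Consider two increments of $X_1$, over displacements $w$ and $w'$ with $\Lambda|w|\le|w'|$ and at arbitrary locations. Split them according to (\ref{eq:split}) with $a=\sqrt{|w||w'|}$. By independence of the two parts and (\ref{eq:sizes}), their covariance is at most
\[
C|w|^Ha^H+C|w|\,a^{H-1}|w'|^H\le C\Lambda^{-c}|w|^H|w'|^H
\]
in absolute value. So, with $\zeta_0:=0$, the covariance matrix of the variables
\[
|w_j|^{-H}\big(X_1(s_{j^+})-X_1(s_{j^-})+e^{-n}(\zeta_{j^+}-\zeta_{j^-})\big),\qquad1\le j\le m,
\]
differs from the identity by $O(\Lambda^{-c})$ in each entry. Therefore $(\det K_n)^{-d/2}=(1+o(1))\prod_j|w_j|^{-N}$, uniformly on separated configurations. Polar coordinates give
\[
\int_{\rm separated}\prod_{j=1}^m|w_j|^{-N}dw=\frac{(Nv_N)^m}{m!}\Big(\frac nH-(m+1)\sqrt n\Big)^m=(1+o(1))\frac{(d\,v_Nn)^m}{m!}.
\]
Multiplying by $(2\pi)^{-md/2}$ and by (\ref{eq:count}) proves (\ref{eq:mom}). The convergence in law follows by the method of moments.

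To prove (\ref{eq:tail}), put $V:=S_n/(\theta nL_n)$ and $m(z):=\lfloor zL_n\rfloor$. By (\ref{eq:mom}) and Stirling's formula, $\E(V^{m(z)})=(\log n)^{z\log z-z+o(1)}$ for each $z>0$. Fix $y<z<y'$. Then
\begin{align*}
\E(V^{m(z)};V\le y)&\le y^{m(z)-m(y)}\,\E(V^{m(y)})=(\log n)^{z\log y-y+o(1)},\\
\E(V^{m(z)};V>y')&\le(y')^{m(z)-m(y')}\,\E(V^{m(y')})=(\log n)^{z\log y'-y'+o(1)}.
\end{align*}
Since $u\mapsto z\log u-u$ has its unique maximum at $z$, both quantities are $o(\E(V^{m(z)}))$. Hence, for large $n$,
\[
\P(V>y)\ge\tfrac12(y')^{-m(z)}\,\E(V^{m(z)})=(\log n)^{z\log(z/y')-z+o(1)}.
\]
Letting $y'$ decrease to $y$ gives (\ref{eq:tail}).
\end{proof}

We now construct $\a$, and reduce statements about $\a$-typical points to statements about fixed times. For $\bt\in I$, set $\Pi_n^*(\bt):=\prod_lY_n^l(X(t_l))$.

\begin{lemma}\label{lem:ilt}
Almost surely, $\Pi_n(x)\,dx$ converges weakly to a finite measure $\a$ carried by $M$. For $x\in\R^d$ and $1\le n\le n'$,
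\begin{equation}\label{eq:rate}
\|\a*p_n(x)-\Pi_{n'}*p_n(x)\|_2\le C(n')^{k/2}e^{-(n'-n)/2}.
\end{equation}
Moreover, for every Borel function $F\ge0$ on $\R^\N$,
\begin{equation}\label{eq:transfer}
\E\int_DF\big((\Pi_n(x))_{n\in\N}\big)\,\a(dx)\le C\int_I\E\,F\big((\Pi_n^*(\bt))_{n\in\N}\big)\,d\bt.
\end{equation}
\end{lemma}

\begin{proof}{of Lemma~\ref{lem:ilt}}
For $\bt,\bt'\in I$, add an independent variable with density $p_n$ to each of $X(t_1),\dots,X(t_k),X(t_1'),\dots,X(t_k')$. Let $q$ be the joint density of the resulting vector and $K\otimes{\rm Id}$ its covariance. Write $\dot\Pi_n:=\partial_n\Pi_n$. Since $\partial_np_n=-e^{-2n}\Delta p_n$,
\[
\E\big(\dot\Pi_n(y)\dot\Pi_n(y')\big)=\sum_{l,l'=1}^k\int_{I\times I}e^{-4n}\,\Delta_l\Delta_{k+l'}\,q(z)\,d\bt\,d\bt',
\]
where $z=(y,\dots,y,y',\dots,y')$ and $\Delta_i$ is the Laplacian in the $i$th variable.

Put $\sigma_l^2:=e^{-2n}+|t_l-t_l'|^{2H}$. The cubes are at positive distance from each other and from $0$. So (\ref{eq:lnd}) shows that $\det K\ge c\prod_l\sigma_l^2$, and that the diagonal entries of $K^{-1}$ with indices $l$ and $k+l$ are at most $C\sigma_l^{-2}$. The Cauchy--Schwarz inequality, applied to the difference of these two variables, gives $|K^{-1/2}z|^2\ge|y-y'|^2/(2\sigma_l^2)$. Finally, $q(z)=(\det K)^{-d/2}q_0(K^{-1/2}z)$, where $q_0$ is the standard Gaussian density, whose fourth derivatives at $u$ are $O(e^{-|u|^2/4})$. The integrand is thus bounded in absolute value by
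\[
C\,\frac{e^{-4n}}{\sigma_l^2\sigma_{l'}^2}\exp\Big(-\frac{|y-y'|^2}{8\sigma_l^2}\Big)\prod_{i=1}^k\sigma_i^{-d}\le\frac{Ce^{-n}}{|y-y'|}\prod_{i=1}^k\sigma_i^{-d}.
\]
The integral of the last product over $I\times I$ is at most $Cn^k$. Therefore, when $f$ is a Gaussian density or a continuous function with compact support,
\begin{equation}\label{eq:dot}
\Big\|\int f\,\dot\Pi_n\Big\|_2^2\le Cn^ke^{-n}\iint\frac{|f(y)f(y')|}{|y-y'|}\,dy\,dy'.
\end{equation}
The double integral is finite because $d\ge2$. Hence $\int_1^\infty|\int f\,\dot\Pi_n|\,dn<\infty$ almost surely, and a countable dense family of test functions yields almost sure vague convergence. The bound
\[
\Pi_n(x)\le Ce^{nkd}\exp\big(-\tfrac12e^{2n}\max_l{\rm dist}(x,X(I_l))^2\big)
\]
shows that the mass outside any neighborhood of the compact set $M$ tends to $0$. So the convergence is weak and $\a$ is carried by $M$. For $f=p_n(\cdot-x)$ the double integral in (\ref{eq:dot}) equals $Ce^n$. Integrating $\|\int f\,\dot\Pi_\nu\|_2$ over $\nu\ge n'$ gives (\ref{eq:rate}).

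Inequality (\ref{eq:transfer}) compares two finite measures on $\R^\N$. It is thus enough to treat bounded continuous $F\ge0$ depending on finitely many coordinates. By weak convergence and Fatou's lemma, its left-hand side is at most
\[
\liminf_{\nu\to\infty}\int_D\int_I\E\Big(F\big((\Pi_n(x))_n\big)\prod_lp_\nu(X(t_l)-x)\Big)\,d\bt\,dx.
\]
The random functions $z\mapsto Y_n^l(X(t_l)-z)$ are $\cI$-measurable. By Lemma~\ref{lem:shift}, applied to the variables $z_l=X(t_l)-x$, the expectation is at most
\[
C\,\E\int_{\R^{kd}}F\Big(\Big(\prod_lY_n^l(X(t_l)-z_l)\Big)_n\Big)\prod_lp_\nu(z_l)\,dz.
\]
This quantity is bounded, does not depend on $x$, and tends to $C\,\E F((\Pi_n^*(\bt))_n)$.
\end{proof}

The upper density of $\a$ at $x$ is
\[
\Theta(x):=\lim_{\delta\to0}\,\sup\Big\{\frac{\a(U)}{\ph(\diam U)}:\ U\mbox{ closed},\ x\in U,\ 0<\diam U\le\delta\Big\}.
\]
To compute it, we show that $\a$ looks locally like a multiple of Lebesgue measure. With $B=B(x,Re^{-n})$, set
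\[
O_{n,R}(x):=\sup_{y,y'\in B}|\Pi_n(y)-\Pi_n(y')|+e^{nd}\int_B|\a*p_n(y)-\Pi_n(y)|\,dy.
\]
We call $x$ {\em regular} if, for every $R\in\N$, we have $O_{n,R}(x)\le n^{k-1/8}$ for all large integers $n$. In what follows, upper limits in $n$ are taken along the integers.

\begin{lemma}\label{lem:reg}
Almost surely, the points that are not regular form a null set for both $\cH^\ph$ and $\a$. At every regular point,
\begin{equation}\label{eq:dens}
\Theta(x)=\frac{v_d}{2^d}\,\limsup_{n\to\infty}\frac{\Pi_n(x)}{(nL_n)^k},
\end{equation}
and, for a constant $R_0$ depending only on $d$,
\begin{equation}\label{eq:ball}
\a\big(B(x,R_0e^{-n})\big)\ge e^{-nd}\big(\Pi_n(x)-o(n^k)\big).
\end{equation}
\end{lemma}

\begin{proof}{of Lemma~\ref{lem:reg}}
Take $n':=n+\sqrt n$. For each fixed $m$, Lemma~\ref{lem:fluct} and H\"older's inequality give, uniformly in $y$,
\[
\|\Pi_{n'}(y)-\Pi_n(y)\|_m\le Cn^{k-1/4},\qquad\|e^{-n}\nabla\Pi_n(y)\|_m\le Cn^{k-1/2}.
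\]
Hence $\|\Pi_{n'}*p_n(y)-\Pi_n(y)\|_m\le Cn^{k-1/4}$. For $m>d$, Morrey's inequality bounds the supremum in $O_{n,R}(x)$ by $C(e^{nd}\int_B|e^{-n}\nabla\Pi_n|^m)^{1/m}$, whose $L^m$ norm is at most $Cn^{k-1/2}$. Combining these estimates with (\ref{eq:rate}) and Markov's inequality, we obtain for all fixed $q$ and $R$, uniformly in $x$,
\[
\P\big(O_{n,R}(x)>n^{k-1/8}\big)\le Cn^{-q},\qquad\|\a*p_n(x)\|_2\le Cn^k.
\]
Call a cube $Q$ of the grid $e^{-n}\Z^d$ bad if its center $x_Q$ satisfies $O_{n,R+d}(x_Q)>n^{k-1/8}$. Since $\a(Q)\le Ce^{-nd}\,\a*p_n(x_Q)$, the Cauchy--Schwarz inequality yields
\[
\E\sum_{Q\ {\rm bad},\ Q\cap D\ne\emptyset}\big(\ph(\diam Q)+\a(Q)\big)\le C(n^{2k-q}+n^{k-q/2}).
\]
This is summable in $n$ when $q$ is large. A point that is not regular lies, for some $R$, in a bad cube for infinitely many $n$. The first assertion follows.

Now let $x$ be regular. For each $R$, uniformly over Borel sets $V\subset B(x,Re^{-n})$,
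\begin{equation}\label{eq:flat}
\int_V\a*p_n=\lambda_d(V)\,\Pi_n(x)+o(e^{-nd}n^k).
\end{equation}
Fix a small $\ep>0$. Given a closed set $U\ni x$ of small diameter $r>0$, choose the integer $n$ with $e^{-n}\le\ep^2r<e^{1-n}$. Then $\ph(r)\sim r^d(nL_n)^k$, and $p_n$ gives mass at least $1-d\ep^2$ to $B(0,\ep r)$. Apply (\ref{eq:flat}) to the $\ep r$-neighborhood of $U$, and bound its volume by the isodiametric inequality. This gives
\[
(1-d\ep^2)\,\a(U)\le v_d2^{-d}(1+2\ep)^dr^d\,\Pi_n(x)+o(r^dn^k).
\]
Letting $r\to0$ and then $\ep\to0$ proves the inequality $\le$ in (\ref{eq:dens}).

Conversely, let $r:=\ep^{-2}e^{-n}$. Suppose that $|y-x|>r$ and $|z-x|\le(1-\ep)r$. Translating $z$ by $\ep r$ in the direction of $y-x$ keeps it in $B(x,r)$ and decreases $|y-z|^2$ by at least $\ep^2r^2$. It therefore multiplies $p_n(y-z)$ by at least $e^{1/(2\ep^2)}$. Splitting $\a$ into its parts inside and outside $B(x,r)$, we get
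\[
\int_{B(x,(1-\ep)r)}\a*p_n\le\a(B(x,r))+e^{-1/(2\ep^2)}\int_{B(x,r)}\a*p_n.
\]
By (\ref{eq:flat}),
\[
\a(B(x,r))\ge\big((1-\ep)^d-e^{-1/(2\ep^2)}\big)v_dr^d\,\Pi_n(x)-o(r^dn^k).
\]
A fixed small $\ep$ gives (\ref{eq:ball}). Dividing by $\ph(2r)$, and letting $n\to\infty$ and then $\ep\to0$, gives the inequality $\ge$ in (\ref{eq:dens}).
\end{proof}

\begin{lemma}\label{lem:upper}
Almost surely, $\limsup_n\Pi_n(x)/(nL_n)^k\le(\theta/k)^k$ for $\a$-almost every $x$.
\end{lemma}

\begin{proof}{of Lemma~\ref{lem:upper}}
Fix $\bt\in I$ and put $T_n:=\sum_lY_n^l(X(t_l))$, so that $\Pi_n^*(\bt)\le(T_n/k)^k$. In view of (\ref{eq:transfer}), it suffices to prove that $\limsup_nT_n/(nL_n)\le\theta$ almost surely.

We have $T_n\le\sum_lS_{\sqrt n,n}(t_l)+T_n'$, where $T_n'$ collects the times of $I_l$ at distance more than $e^{-\sqrt n/H}$ from $t_l$, for $1\le l\le k$. Since $\E\,p_n(X(s))\le|s|^{-N}$, we have $\E(T_n')\le C\sqrt n$. By Lemma~\ref{lem:inde} with a fixed small $a$, the vector $(S_{\sqrt n,n}(t_l))_l$ is within $Ce^{-c\sqrt n}$ in total variation of $k$ independent copies of $S_{n-\sqrt n}$. Fix $y>1$ and let $m:=\lfloor yL_n\rfloor$. By (\ref{eq:mom}) and the multinomial formula, the $m$th moment of the sum of these copies is at most $2^k(m+1)^{2k}\,m!\,(\theta n)^m$ for large $n$. Markov's inequality now gives
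\[
\P(T_n>y\,\theta nL_n+n)\le(\log n)^{-y+o(1)}.
\]
Choose $\gamma\in(1/y,1)$ and $\nu_i:=\lfloor\exp(i^\gamma)\rfloor$. The last bound is summable along $(\nu_i)$, so almost surely $\limsup_iT_{\nu_i}/(\nu_iL_{\nu_i})\le y\theta$.

For integers $\nu_i\le n<n'\le\nu_{i+1}$, Lemma~\ref{lem:fluct} with $J=I_l-t_l$ gives $\|T_{n'}-T_n\|_q\le C\sqrt{\nu_i(n'-n)}$ for each fixed $q>2$. Dyadic chaining then yields, for large $i$,
\[
\Big\|\max_{\nu_i\le n\le\nu_{i+1}}|T_n-T_{\nu_i}|\Big\|_q\le C\sqrt{\nu_i(\nu_{i+1}-\nu_i)}\,\sum_{h\ge0}2^{h/q-h/2}\le C\nu_i\,i^{-(1-\gamma)/2}.
\]
Take $q>2/(1-\gamma)$. By the Borel--Cantelli lemma, the maximum is almost surely at most $\nu_i$ for all large $i$. Hence $\limsup_nT_n/(nL_n)\le y\theta$, and $y>1$ was arbitrary.
\end{proof}

The opposite inequality has to be proved outside a set of zero Hausdorff measure, and this is where blocks of almost independent trials are used. Fix $\ep\in(0,1/2)$ and an integer $b\ge(d+3)/\ep$, and set
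\[
n_j:=b^j,\qquad\Sigma_j(\bt):=\min_{1\le l\le k}S_{\ep n_j,n_j}(t_l),\qquad y_j:=(1-2\ep)\frac\theta k\,n_jL_{n_j}.
\]

\begin{lemma}\label{lem:block}
Let $q:=kd+2k+1$. There is $\beta>0$ such that, for all large $i$ and all $\bt\in I$,
\begin{align}
\P\big(\Sigma_j(\bt)\le2\beta n_j\mbox{ for all }i\le j<2i\big)&\le C\,n_{2i}^{-q},\label{eq:block1}\\
\P\big(\Sigma_j(\bt)\le y_j\mbox{ for all }i\le j<2i\big)&\le C\exp(-c\,i^\ep).\label{eq:block2}
\end{align}
\end{lemma}

\begin{proof}{of Lemma~\ref{lem:block}}
Put $\delta_j:=e^{-\ep n_j/H}$ and $a_j:=e^{-(d+2)n_j/H}$. By the choice of $b$, $\delta_j/a_{j-1}\le e^{-n_{j-1}/H}$. Define $\breve\Sigma_j$ like $\Sigma_j(\bt)$, with $\breve X^{a_j}$ in place of $X$; it is $\cG_{a_j}$-measurable. The Lipschitz constant of $p_n$ is $Ce^{(d+1)n}$, so (\ref{eq:sizes}) gives
\begin{equation}\label{eq:fine}
\P\big(|\Sigma_j(\bt)-\breve\Sigma_j|>1\big)\le Ce^{(d+1)n_j}a_j^H=Ce^{-n_j}.
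\end{equation}

Given thresholds $u_j$, let $F_j:=\bigcap_{h=i}^j\{\breve\Sigma_h\le u_h+1\}\in\cG_{a_j}$, with $F_{i-1}:=\Omega$, and let $\pi_j:=\P(S_{(1-\ep)n_j}>u_j+2)$. By (\ref{eq:fine}) and Lemma~\ref{lem:inde} with $(\delta,a)=(\delta_j,a_{j-1})$,
\[
\P(F_j)\le\P\big(F_{j-1}\cap\{\Sigma_j(\bt)\le u_j+2\}\big)+Ce^{-n_j}\le(1-\pi_j^k)\,\P(F_{j-1})+Ce^{-cn_j}.
\]
Iterating, and using (\ref{eq:fine}) again, we find
\[
\P\big(\Sigma_j(\bt)\le u_j\mbox{ for all }i\le j<2i\big)\le\prod_{j=i}^{2i-1}(1-\pi_j^k)+Ce^{-cn_i}.
\]

First take $u_j=2\beta n_j$. The limit law in Lemma~\ref{lem:exact} has no mass at $0$, so for $\beta$ small enough we have $1-\pi_j^k\le b^{-2q}$ for all large $j$. This proves (\ref{eq:block1}). Next take $u_j=y_j$. Since $(1-2\ep)/(1-\ep)<1-\ep$, (\ref{eq:tail}) gives $\pi_j^k\ge(\log n_j)^{-(1-\ep)}=c\,j^{\ep-1}$ for all large $j$. This proves (\ref{eq:block2}).
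\end{proof}

\begin{lemma}\label{lem:lower}
Almost surely, $\limsup_n\Pi_n(x)/(nL_n)^k\ge(\theta/k)^k$ for $\cH^\ph$-almost every $x\in M$.
\end{lemma}

\begin{proof}{of Lemma~\ref{lem:lower}}
Let $I^{(i)}$ be the set of $\bt\in I$ such that $B(t_l,e^{-\ep n_i/H})\subset I_l$ for all $l$. The volume of $I\setminus I^{(i)}$ is at most $Ce^{-cn_i}$. For $\bt\in I^{(i)}$ and $j\ge i$, the variable $\Sigma_j(\bt)$ is $\cI$-measurable and
\begin{equation}\label{eq:YS}
Y_{n_j}^l(X(t_l))\ge\Sigma_j(\bt),\qquad1\le l\le k.
\end{equation}

{\em First stage.} We show that, almost surely, $\cH^\ph$-almost every $x\in M\cap D$ has the following property:
\begin{equation}\label{eq:moderate}
\mbox{for all large $i$, there is $j\in[i,2i)$ such that }\Pi_{n_j}(x)\ge(\beta n_j)^k.
\end{equation}
Write $n:=n_{2i}$. Let $\Gamma_i\subset I$ be a product of $e^{-n/H}$-nets of the cubes $I_l$, with at most $Ce^{nkd}$ elements. Call $\bt\in\Gamma_i\cap I^{(i)}$ bad if $X(t_1)\in D$, if $|X(t_l)-X(t_1)|\le2ne^{-n}$ for all $l$, and if the event in (\ref{eq:block1}) occurs. By Lemma~\ref{lem:shift} and (\ref{eq:block1}), this has probability at most $C(ne^{-n})^{(k-1)d}n^{-q}$. To each bad $\bt$ attach the ball $B(X(t_1),ne^{-n})$. The sum of $\ph(\diam B)$ over these balls $B$ has expectation at most
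\[
Ce^{nkd}\cdot(ne^{-n})^{(k-1)d}n^{-q}\cdot(ne^{-n})^dn^{2k}=C/n_{2i},
\]
which is summable in $i$. So the points covered for infinitely many $i$ almost surely form an $\cH^\ph$-null set. The sets $X(\partial I_l)$ are also null, since by H\"older continuity their dimension is at most $(N-1)/H<d$.

Let $x\in M\cap D$ lie outside these null sets. Then $x=X(s_1)=\dots=X(s_k)$, with $s_l$ interior to $I_l$. Choose $\bt\in\Gamma_i$ with $|t_l-s_l|\le e^{-n/H}$. On bounded sets, $X$ almost surely has modulus of continuity $O(\delta^H\sqrt{\log(1/\delta)})$. Thus, for large $i$, we have $|X(t_l)-x|\le ne^{-n}$, $X(t_1)\in D$ and $\bt\in I^{(i)}$, and $\bt$ is not bad. Hence $\Sigma_j(\bt)>2\beta n_j$ for some $j\in[i,2i)$. The Lipschitz constant of $Y^l_{n_j}$ is at most $Ce^{(d+1)n/b}$, and $b>d+1$. So (\ref{eq:YS}) implies $Y_{n_j}^l(x)\ge\beta n_j$ for every $l$, which proves (\ref{eq:moderate}).

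{\em Second stage.} Let
\[
E_i:=\big\{x\in D:\ \Pi_{n_j}(x)\le y_j^k\mbox{ for all }i\le j<2i\big\}.
\]
By (\ref{eq:transfer}), (\ref{eq:YS}) and (\ref{eq:block2}), $\E\,\a(E_i)\le C\exp(-c\,i^\ep)$. Therefore, almost surely,
\begin{equation}\label{eq:small}
\lim_{i\to\infty}(\log i)^k\,\a(E_i)=0.
\end{equation}
Let $G$ be the set of regular points $x\in M\cap D$ that satisfy (\ref{eq:moderate}) and
\begin{equation}\label{eq:thin}
\limsup_{n\to\infty}\frac{\Pi_n(x)}{(nL_n)^k}<\Big((1-2\ep)\frac\theta k\Big)^k.
\end{equation}
Fix $x\in G$. For large $i$, apply (\ref{eq:moderate}) to the block $[2i,4i)$ to obtain an index $j$, and let $B:=B(x,R_0e^{-n_j})$. We claim that, for a constant $C_1$ independent of $x$ and $i$,
\begin{equation}\label{eq:cover}
\diam B\le2R_0e^{-n_{2i}},\qquad\ph(5\,\diam B)\le C_1(\log i)^k\a(B),\qquad B\subset E_i.
\end{equation}
The first property is clear. The second holds because $\a(B)\ge\frac12e^{-dn_j}(\beta n_j)^k$ by (\ref{eq:ball}), while $L_{n_j}\le C\log i$. For the third, note that $B\subset D$ for large $i$, and that $B\subset B(x,R_0e^{-n_h})$ for $i\le h<2i$. By regularity, $\Pi_{n_h}\le\Pi_{n_h}(x)+n_h^{k-1/8}$ on $B$, and by (\ref{eq:thin}) this is at most $y_h^k$ for large $i$.

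Thus $G=\bigcup_{i_0}G_{i_0}$, where $G_{i_0}$ consists of the points of $G$ which, for every $i\ge i_0$, are the center of a ball satisfying (\ref{eq:cover}). For each $i\ge i_0$, Vitali's covering lemma provides a disjoint family of such balls whose fivefold enlargements cover $G_{i_0}$. By (\ref{eq:cover}) and (\ref{eq:small}),
\[
\cH^\ph(G_{i_0})\le\liminf_{i\to\infty}C_1(\log i)^k\a(E_i)=0.
\]
Together with the first stage and Lemma~\ref{lem:reg}, this shows that (\ref{eq:thin}) holds only on an $\cH^\ph$-null subset of $M\cap D$. It remains to let $\ep$ decrease to $0$ and $D$ increase to $\R^d$ along sequences.
\end{proof}

The last tool is the classical density theorem for Hausdorff measures \cite[2.10.17 and 2.10.18]{Federer}. It holds for any finite Borel measure $\a$ on $\R^d$ and any continuous increasing gauge with $\ph(0)=0$ and $\ph(2r)\le C\ph(r)$ for small $r$.

\begin{lemma}\label{lem:fed}
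Let $A\subset\R^d$ be a Borel set and let $0<\kappa<\infty$. If $\Theta\le\kappa$ on $A$, then $\a(A)\le\kappa\,\cH^\ph(A)$. If $\Theta\ge\kappa$ on $A$, then $\a(A)\ge\kappa\,\cH^\ph(A)$.
\end{lemma}

\noindent{\bf End of the proof of Theorem~\ref{thm:main}\ }
Let $\kappa:=2^{-d}v_d(\theta/k)^k$. By Lemmas~\ref{lem:ilt}, \ref{lem:reg}, \ref{lem:upper} and \ref{lem:lower}, there are almost surely Borel sets $M',M''\subset M$ such that
\[
\a(\R^d\setminus M')=0,\quad\Theta\le\kappa\mbox{ on }M',\qquad\cH^\ph(M\setminus M'')=0,\quad\Theta\ge\kappa\mbox{ on }M''.
\]
For every Borel set $A$, Lemma~\ref{lem:fed} then gives
\[
\a(A)=\a(A\cap M')\le\kappa\,\cH^\ph(A\cap M)=\kappa\,\cH^\ph(A\cap M'')\le\a(A).
\]
This is (\ref{eq:main}).\qed

\begin{proof}{of Corollary~\ref{cor:main}}
Almost surely, (\ref{eq:main}) holds simultaneously for all $k$ and all families of disjoint cubes with rational vertices. The corresponding sets $M$ have union $M_k$, so $\cH^{\ph_k}$ is $\sigma$-finite on $M_k$.

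For positivity, fix one such family avoiding $0$. By (\ref{eq:lnd}), the vector $(X(t_l))_l$ has a positive density $q_\bt$, bounded uniformly in $\bt\in I$. By (\ref{eq:rate}),
\[
\E\big(\a*p_1(0)\big)=\int_I\int_{\R^d}p_1(x)\,q_\bt(x,\dots,x)\,dx\,d\bt>0.
\]
So $\cH^{\ph_k}(M)>0$ with positive probability. The map $X\mapsto2^HX(\cdot/2)$ preserves the Gaussian law of $X$. It is mixing, because $2^{jH}\E(X_1(t)X_1(2^{-j}s))\to0$ as $j\to\infty$ for all $s,t$. Hence, almost surely, $\bigcap_lX(2^{-j}I_l)$ has positive $\cH^{\ph_k}$-measure for some $j$.

Finally, $\ph_1=o(\ph_2)$ at $0$, so $\cH^{\ph_1}(M_2)=0$. The case $k=1$ of (\ref{eq:main}) then gives $\lambda_N(X^{-1}(M_2))=0$. Let $E$ be a Borel subset of a rational cube $I_1$. The set $X(E)$ is analytic, hence $\a$-measurable, so (\ref{eq:main}) with $k=1$ extends to $A=X(E)$. Since $X^{-1}(X(E))\setminus E\subset X^{-1}(M_2)$, we have $\a(X(E))=\lambda_N(E)$. This proves the formula for bounded $E$, and the general case follows by taking increasing unions.
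\end{proof}

\end{document}
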